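# Sharp error bounds for slender body theory with free ends

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mori, Ohm and Spirn proved that slender body theory gives the velocity of a free-ended fiber of radius $\epsilon$ with $L^2$ error $O(\epsilon|\log\epsilon|^{3/2})$, provided the force density is $C^1$ and vanishes at both ends. For the same fibers we prove the optimal bound $O(\epsilon)$, for every $H^1$ force and with no endpoint condition. Against $H^1$ test functions the error is $O(\epsilon^2|\log\epsilon|^2)$, which is also optimal. For smooth data it is $O(\epsilon^{2-\gamma})$ pointwise away from the ends, for every $\gamma>0$. The energy error $O(\epsilon|\log\epsilon|)$ extends to all $H^1$ forces and is sharp, and an explicit corrector reduces it to $O(\epsilon)$.

## 1. Setting and results

### 1.1 The problem

We use the setting of [2]. Let $I=(-1,1)$ and $L=|\log\epsilon|$, and let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(I)$.

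**(A1)** The curve $X\in C^2([-\frac32,\frac32];\mathbb R^3)$ is parametrized by arclength, with $|X''|\le\kappa_{\max}$ and $|X(s)-X(t)|\ge c_\Gamma|s-t|$.

**(A2)** We have $c_{\eta,0}\epsilon^2\le\eta-1\le c_\eta\epsilon^2$. The profile $a\in C^2(-\eta,\eta)$ satisfies $0<a\le1$ and $|aa'|\le\bar c_a$, and $a\ge a_0$ for $|s|<1-\delta_a$. For $|s|\ge1-\delta_a$ it decreases towards the ends, and $|a-\sqrt{\eta^2-s^2}|\le c_a\epsilon^2\sqrt{\eta^2-s^2}$.

**(A3)** The stretch $\varphi:[-1,1]\to[-\eta,\eta]$ is an odd $C^1$ bijection with $|\varphi(s)-s|,\ |\varphi'(s)-1|\le c_\varphi\epsilon^2$.

Put $\tau=X'$ and $r=\epsilon a$. The fiber is
$$\Sigma=\{X(s)+y:\ |s|<\eta,\ y\perp\tau(s),\ |y|<r(s)\}.$$
Let $\Gamma=\partial\Sigma$ and $\Omega=\mathbb R^3\setminus\overline\Sigma$, and write $\|\cdot\|$ for the norm of $L^2(\Omega)$. Let $D^{1,2}=\{w\in L^6(\Omega):\nabla w\in L^2(\Omega)\}$. Let $\mathcal A$ be the subspace of fields $w$ whose trace on $\Gamma$ is a function $W(s)$ of $s$ alone. We write $(\nabla w)_{ij}=\partial_jw_i$ and $\sigma(w,\varpi)=\nabla w+\nabla w^T-\varpi\mathbb I$.

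The *slender body PDE* with force density $f$ asks for $(u,p)\in\mathcal A\times L^2(\Omega)$ such that
$$\operatorname{div}u=0,\qquad\int_\Omega\sigma(u,p):\nabla w=\int_If(s)\cdot W(\varphi(s))\,ds\quad\text{for all }w\in\mathcal A.\tag{1.1}$$
The trace $U$ of $u$ is the velocity of the fiber.

Define
$$K_0(x)=\frac1{8\pi}\Big(\frac{\mathbb I}{|x|}+\frac{xx^T}{|x|^3}\Big),\quad K_1(x)=\frac1{16\pi}\Big(\frac{\mathbb I}{|x|^3}-\frac{3xx^T}{|x|^5}\Big),\quad P(x)=\frac{x}{4\pi|x|^3}.$$
The *slender body approximation*, denoted $(u^{\rm SB},p^{\rm SB})$ in [2], is
$$v(x)=\int_I(K_0+r(t)^2K_1)(x-X(t))f(t)\,dt,\qquad q(x)=\int_IP(x-X(t))\cdot f(t)\,dt.$$
The centerline formula of Keller–Rubinow and Johnson [4, 5], in the form used in [2], is
$$u_C(s)=\frac{\mathbb I-3\tau\tau^T+L_\epsilon(s)(\mathbb I+\tau\tau^T)}{8\pi}f(s)+\int_I\Big[K_0(X(s)-X(t))f(t)-\frac{\mathbb I+\tau\tau^T}{8\pi|s-t|}f(s)\Big]dt.$$
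Here $\tau=\tau(s)$ and $L_\epsilon(s)=\log\big[\big(2(1-s^2)+2\sqrt{(1-s^2)^2+4r(s)^2}\big)/r(s)^2\big]$.

### 1.2 Previous results

Mori, Ohm and Spirn introduced the slender body PDE for closed loops in [1] and for free ends in [2]. With $\|f\|_{C_a}=\sup|f(s)|/\sqrt{1-s^2}$, the main theorem of [2] states that
$$\begin{aligned}\|\nabla(u-v)\|+\|p-q\|&\le C\big(\epsilon L\|f\|_{C^1}+\epsilon\|f\|_{C_a}\big),\\ \|U-u_C\|_{L^2(I)}&\le C\big(\epsilon L^{3/2}\|f\|_{C^1}+\epsilon L^{1/2}\|f\|_{C_a}\big).\end{aligned}$$
This requires $f(\pm1)=0$. It therefore excludes constant forces, which are the force densities of a translating spheroid [6]. To my knowledge these are the best previous bounds for free ends, and no better rates were known for curved closed loops.

More is known for a straight periodic cylinder of constant radius, where Mori and Ohm [3] computed the exact Fourier symbols. For regularized versions of the velocity-to-force problem they obtained errors $O(\epsilon)$ for $H^1$ data and $O(\epsilon^2)$ for $H^2$ data. For curved closed fibers, Ohm [7] showed that the straight operator is the principal part of the force-to-velocity map. Höfer, Prange and Sueur [8] justified the leading logarithmic order for rigid filaments. Second-order accuracy, up to logarithms, is suggested by Johnson's formal asymptotics [5].

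### 1.3 New results

**Theorem 1.** There are $\epsilon_0,C>0$, depending only on the constants in (A1)–(A3), such that the following hold for $\epsilon<\epsilon_0$ and all $f,g\in H^1(I;\mathbb R^3)$.

(a) With the explicit corrector $(c,q_c)$ defined in (4.1),
$$\|\nabla(u-v)\|+\|p-q\|\le C\epsilon L\|f\|_{H^1},\qquad\|\nabla(u-v-c)\|+\|p-q-q_c\|\le C\epsilon\|f\|_{H^1}.$$

(b) $\|U-u_C\|_{L^2(I)}\le C\epsilon\|f\|_{H^1}$.

(c) $|\langle U-u_C,g\rangle|\le C\epsilon^2L^2\|f\|_{H^1}\|g\|_{H^1}$.

**Theorem 2.** Fix $f\in H^1(I)$ and open intervals $I_2\Subset I_1\Subset I$. Suppose $X,a,\varphi,f$ are smooth on $I_1$, with each derivative bounded independently of $\epsilon$. Then for all $j\ge0$ and $\gamma>0$,
$$\|U-u_C\|_{C^j(I_2)}\le C_{j,\gamma}\,\epsilon^{2-\gamma}.$$

**Theorem 3 (sharpness).**

(i) For every fiber satisfying (A1)–(A3) with $\epsilon$ small, there is a nonzero $f\in C_c^\infty(-\frac12,\frac12)$ with
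$$\|U-u_C\|_{L^2(I)}\ge C^{-1}\epsilon\,(\|f\|_{C^1}+\|f\|_{C_a}).$$

(ii) If $X$ is straight and $f=\psi\tau$ for a fixed $\psi\in C_c^\infty(I)$, then
$$\|\nabla(u-v)\|=\frac{\epsilon L}{\sqrt{8\pi}}\|a\psi'\|_{L^2}+O(\epsilon),\qquad\langle U-u_C,f\rangle=\frac{\epsilon^2L^2}{2\pi}\|a\psi'\|_{L^2}^2+O(\epsilon^2L).$$

Thus the first rate in (a), and the rates in (b) and (c), cannot be improved even for the forces allowed in [2].

The logarithm in the energy error comes from the velocity gradient that distant parts of the fiber induce on each cross-section. We cancel its effect with a planar Stokes flow. We then bound the remaining residual in a norm concentrated near the fiber. In that norm, solutions with $L^2$ forces are bounded with no logarithm, so a duality argument of Aubin–Nitsche type gives (b). A symmetric form of the same argument gives (c).

## 2. Preliminaries

Constants in $\lesssim$, $\approx$ and $O(\cdot)$ depend only on those in (A1)–(A3), unless stated otherwise, and $\epsilon$ is small. For fixed $\epsilon$, all quantities in Theorem 1 are continuous in $f,g\in H^1$. In proving it we therefore take $f,g\in C^\infty(\bar I)$. Throughout, $\alpha=t-s$, and functions of arclength written without an argument are evaluated at $s$.

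### Geometry

Use a parallel (Bishop) frame along $X$ to write $x=X(s)+y$ with $y=\rho e_\rho(s,\theta)$, and put $e_\theta=\partial_\theta e_\rho$. For a fixed $\rho_0\in(0,1]$ these are $C^1$ coordinates on $\{|s|\le\frac54,\ \rho\le\rho_0\}$. There, with $J=1-X''\cdot y\in[\frac12,\frac32]$,
$$dx=J\,dy\,ds,\qquad\partial_s=J\,\tau\cdot\nabla,\qquad|x-X(t)|\approx|\alpha|+\rho\quad(t\in I).$$

Let $d(s)=\eta-|s|$. By (A2), $r^2\approx\epsilon^2d$ and $|(r^2)'|\lesssim\epsilon^2$ on $(-\eta,\eta)$. Hence
$$\epsilon^2\lesssim r\lesssim d,\qquad|r'|\lesssim\epsilon^2/r\approx r/d\lesssim1\qquad\text{on }I.\tag{2.1}$$
If $x\in\overline\Omega$ lies in the tube and $t\in I$, then $r(t)^2\le\rho^2+Cr(t)|\alpha|$. It follows that
$$|x-X(t)|\gtrsim r(t)\qquad(x\in\overline\Omega,\ t\in I).\tag{2.2}$$

With $\beta=-2\epsilon^2s$, we also have
$$r(t)^2=r^2+\beta\alpha+O(r^2|\alpha|+\epsilon^2\alpha^2+\epsilon^4)\qquad(s,t\in I).\tag{2.3}$$
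If $d(s)\ge\delta_a/2$ or $|\alpha|\ge\delta_a/2$, this follows from $|(r^2)'|\lesssim\epsilon^2$. Otherwise both points lie in the region where $r(t)^2=\epsilon^2(\eta^2-t^2)+O(\epsilon^4)$.

### Stability

We use three results from [2, §2.1], all uniform in $\epsilon$:

- $\|w\|_{L^6(\Omega)}\lesssim\|\nabla w\|$ for $w\in D^{1,2}$.
- $\|\nabla w\|\lesssim\|\nabla w+\nabla w^T\|$ for $w\in D^{1,2}$.
- Each $\varpi\in L^2(\Omega)$ equals $\operatorname{div}w$ for some $w\in D^{1,2}$ with zero trace and $\|\nabla w\|\lesssim\|\varpi\|$.

By standard saddle point theory, the map $\mathcal B(w,\varpi)=\big(\int_\Omega\sigma(w,\varpi):\nabla(\cdot),\ \operatorname{div}w\big)$ is then an isomorphism $\mathcal A\times L^2\to\mathcal A^*\times L^2$, and
$$\|\nabla w\|+\|\varpi\|\lesssim\|\mathcal B(w,\varpi)\|_{\mathcal A^*\times L^2}.\tag{2.4}$$

### Regions and near-field norms

Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Set
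$$I_0=\{d\ge N\epsilon^2\},\quad E=\{0<d\le2N\epsilon^2\},\quad\chi=1-\zeta\Big(\frac d{2N\epsilon^2}\Big),\quad\ell=\frac{\rho_0d}2.$$
The constant $N\ge c_\eta+c_\varphi$ is so large that $1-|s|\ge d/2$ and $2r\le\ell$ on $I_0$. Note that $|\chi'|\lesssim1/d$. Let $\mathcal O=\{s\in I_0,\ r<\rho<\ell\}$.

Let $\rho_1=2\sup_Er\approx\epsilon^2$. Choose balls centered at $X(\pm1)$, of radius $\approx\epsilon^2$, whose concentric halves cover $\{s\in E,\ \rho\le2\rho_1\}$. Let $B$ be the part of $\Omega$ inside these balls. Let $\zeta_B$ be a cutoff supported in the balls and equal to $1$ on the halves, with $|\nabla\zeta_B|\lesssim\epsilon^{-2}$. Define
$$\|\Psi\|_\sharp=\|(r/\rho)^{1/2}\Psi\|_{L^2(\mathcal O)}+\|\Psi\|_{L^2(B)},$$
$$|w|_B=\|\nabla w\|_{L^2(B)}+\|w\|_{L^6(B)},\qquad\|w\|_*=\|\nabla w\|_\sharp+|w|_B\lesssim\|\nabla w\|.$$

**Lemma 4.** For $w\in\mathcal A$,
$$\|W\|_{L^2(I)}\lesssim L^{1/2}\|\nabla w\|,\qquad\|W\|_{L^2(E\cap I)}+\epsilon^{-1}\|W\|_{L^1(E)}\lesssim|w|_B.$$

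*Proof.* As in [2], integration along rays gives, for $r\le\varrho\le\rho_0/2$,
$$|W(s)|^2\lesssim\varrho^{-2}\int_{\varrho<\rho<2\varrho}|w|^2dy+\log\frac{2\varrho}r\int_{r<\rho<2\varrho}|\nabla w|^2dy.$$
For the first bound take $\varrho=\rho_0/2$ and use the Sobolev inequality. For the second take $\varrho=\rho_1$ and use $\|w\|_{L^2(B)}\lesssim\epsilon^2\|w\|_{L^6(B)}$. The logarithm is then bounded on $E\cap I$, and its integral over $E$ is $O(\epsilon^2)$. Cauchy–Schwarz gives the $L^1$ bound. ∎

Let $(u_f,p_f)$, with trace $U_f$, solve (1.1) with the right side replaced by $\langle f,W\rangle$. The stretch $\varphi$ is restored in §6. By (2.4) and Lemma 4,
$$\|U_f\|_{L^2(I)}\lesssim L\|f\|_{L^2}.\tag{2.5}$$

**Lemma 5.** Let $w\in\mathcal A$. For any function $\omega\ge0$,
$$\int_{\mathcal O}\omega\Big(|\nabla w|+\frac{|w-W|}\rho\Big)\lesssim\|(\rho/r)^{1/2}\omega\|_{L^2(\mathcal O)}\|\nabla w\|_\sharp.\tag{2.6}$$
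If $Z$ is a Lipschitz vector field on $\overline{\mathcal O}$ vanishing on $\partial\mathcal O\setminus\Gamma$, then
$$\int_{I_0}\Big(\int Z\,dy\Big)'\cdot W\,ds=-\iint_{\mathcal O}\big[Z\cdot\partial_sw+\partial_sZ\cdot(w-W)\big]dy\,ds.\tag{2.7}$$

*Proof.* Estimate (2.6) follows from Cauchy–Schwarz and Hardy's inequality $\int_r^\ell|w-W|^2\rho^{-2}d\rho\le4\int_r^\ell|\partial_\rho w|^2d\rho$. For (2.7), put $Z_\Gamma=rr'\int_0^{2\pi}Z|_{\rho=r}\,d\theta$ and combine the identities
$$\iint\partial_s(Z\cdot w)\,dy\,ds=\int Z_\Gamma\cdot W\,ds,\qquad\Big(\int Z\,dy\Big)'=\int\partial_sZ\,dy-Z_\Gamma.\qquad∎$$

## 3. The approximation near the fiber

Let $\mathcal M$ be the uncentered Hardy–Littlewood maximal operator. On $I$ define
$$b=\|f\|_\infty+\mathcal M(f'1_I),\quad\Lambda=Lb+\frac{\|f\|_\infty}d,\quad m=b+\frac rd\Lambda,\quad n=m+\frac{\|f\|_\infty}d.$$
Thus $m\le n\lesssim\Lambda$. We have $\|b\|_{L^2}\lesssim\|f\|_{H^1}$, $r^3/d\lesssim\epsilon^3$, $\int_I(r/d)^2\lesssim\epsilon^2L$ and $\int_I(r/d)^3\lesssim\epsilon^2$. Therefore
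$$\|r\Lambda\|_{L^2(I)}\lesssim\epsilon L\|f\|_{H^1},\qquad\int_I\Big(\epsilon^2b^2+\frac{r^3\Lambda^2}d\Big)ds\lesssim\epsilon^2\|f\|_{H^1}^2.\tag{3.1}$$

The chord $Y(s,\alpha)=X(s)-X(s+\alpha)$ satisfies
$$|Y|\approx|\alpha|,\qquad|Y+\alpha\tau|\lesssim\alpha^2,\qquad|\partial_sY|\lesssim|\alpha|.$$
For $\alpha\neq0$ it lies in $\mathcal K_s=\{x\ne0:\ |x\cdot\tau|\ge|x|/2\text{ or }|x|\ge2r\}$.

**Lemma 6.** Let $s\in I_0$, $r\le\lambda\le d$, $R=|\alpha|+\lambda$ and $j\in\{2,3\}$. Suppose a kernel $k(s,\alpha,x)$ satisfies $|k|+R|\nabla_xk|\lesssim R^{-j}$ for $x\in\mathcal K_s$ with $|x|\approx|\alpha|$. Put $\mathcal I(s)=\int_Ik(s,\alpha,Y)f(t)\,dt$. Then
$$\Big|\mathcal I-\int_{\mathbb R}k(s,\alpha,-\alpha\tau)f(s)\,d\alpha\Big|\lesssim\begin{cases}\Lambda,&j=2,\\ b/\lambda+\|f\|_\infty/d^2,&j=3.\end{cases}\tag{3.2}$$
If also $|\partial_sk|\lesssim\gamma R^{-j}$ for some $\gamma\ge0$, then
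$$|\mathcal I'|\lesssim(b+\gamma\|f\|_\infty)\lambda^{1-j}+\|f\|_\infty d^{-j}.\tag{3.3}$$

*Proof.* We have $|f(t)-f(s)|\le|\alpha|b$ and $|k(s,\alpha,Y)-k(s,\alpha,-\alpha\tau)|\lesssim|\alpha|R^{-j}$. The second bound is the mean value theorem when $|\alpha|$ is below a small constant, and is immediate otherwise. So the integrands in (3.2) differ by $O(b|\alpha|R^{-j})$ for $t\in I$. The range $t\notin I$ contributes $O(\|f\|_\infty d^{1-j})$. This proves (3.2).

For (3.3), differentiate $\int_{-1-s}^{1-s}k(s,\alpha,Y)f(s+\alpha)\,d\alpha$ and use $\int_I(|f|+|f'|)(t)R^{-j}dt\lesssim b\lambda^{1-j}$. ∎

### The force residual

Let $Q=(\nabla v,q)$. Then $Q(x)=\int_I(T_0+r(t)^2T_1)(x-X(t))f(t)\,dt$, where
$$T_0e=(\nabla(K_0e),P\cdot e),\qquad T_1e=(\nabla(K_1e),0)\qquad(e\in\mathbb R^3).$$
These kernels are odd and homogeneous of degrees $-2$ and $-4$. For a pair $(G,\varpi)$ write $\sigma[(G,\varpi)]=G+G^T-\varpi\mathbb I$.

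The unit normal $\nu$ pointing into $\Sigma$ satisfies $\nu\,dS=r(r'\tau-Je_\rho)\,d\theta\,ds$. Define
$$F(s)=\int_0^{2\pi}r\,\sigma(v,q)(r'\tau-Je_\rho)\,d\theta,\qquad M(s)=\int_{-\eta}^s(F-f1_I).$$
Green's formula gives
$$\int_\Omega\sigma(v,q):\nabla w-\langle f,W\rangle=\int_{-\eta}^\eta M'\cdot W\,ds\qquad(w\in\mathcal A).\tag{3.4}$$
The two tip points, where $\Gamma$ need not be $C^1$, are removed by a cutoff: they have zero capacity, and $W\in L^1$ by Lemma 4.

For each source point $X(t)$ with $t\ne s$, apply the divergence theorem to the part of $\Sigma$ before the cross-section at $s$. The Stokeslet carries force $f(t)$ and the doublet carries none. Integrating in $t$, we get $M(\pm\eta)=0$ and
$$M(s)=\int_I\Big\{\int_{|y|<r}\sigma\big[(T_0+r(t)^2T_1)(Y+y)f(t)\big]\tau\,dy\Big\}dt.\tag{3.5}$$

### Expansion on the surface

The field induced at $X(s)$ by sources at distance $\gtrsim\rho$ is
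$$H(s,\rho)=\int_I\big(1-\zeta(|Y|/\rho)\big)T_0(Y)f(t)\,dt.$$
Let $H_\nabla$ be its matrix component, and set
$$G(s,\rho)=H_\nabla(s,\rho)+\frac\beta{8\pi r^2}\big(\tau f^T+(\tau\cdot f)\mathbb I\big),\qquad\Xi(s,\rho)=\sigma[H(s,\rho)]\tau+\frac\beta{r^2}Af.$$
The matrix $A$, defined in the proof of Lemma 7, has universal constant entries in the moving frame. Put $(\tilde G,\tilde\Xi)=\chi\,\zeta(\rho/\ell)\,(G,\Xi)$.

For $s\in I_0$ and $r\le\rho\le\ell$, each $\Psi\in\{H,G,\Xi,\tilde G,\tilde\Xi\}$ satisfies
$$|\Psi|\lesssim\Lambda,\qquad|\partial_s\Psi|+|\partial_\rho\Psi|+\rho|\partial_s\partial_\rho\Psi|\lesssim\frac b\rho+\frac\Lambda d.\tag{3.6}$$
For $H$, apply Lemma 6 with $\lambda=\rho$ and $\gamma=0$ to its kernel ($j=2$) and to the $\rho$-derivative of its kernel ($j=3$). Both are odd, so the integrals over $\mathbb R$ vanish. The terms containing $\beta$ are $O(|f|/d)$, with $s$-derivative $O(\Lambda/d)$. Each derivative of a cutoff costs a factor $O(1/d)$.

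The leading part of $Q$ is $Q^0=(\nabla v^0,q^0)$, the classical flow around a straight cylinder with the constant force $f(s)$:
$$v^0=\frac1{4\pi}\Big[-(\mathbb I+\tau\tau^T)\log\rho+e_\rho e_\rho^T+\frac{r^2}{2\rho^2}(\Pi-2e_\rho e_\rho^T)\Big]f,\qquad q^0=\frac{f\cdot e_\rho}{2\pi\rho}.$$
Here $\Pi=\mathbb I-\tau\tau^T$, and $r,\tau,f$ are frozen at $s$. Direct differentiation shows that on $\rho=r$,
$$|Q^0|\lesssim|f|/r,\qquad\nabla v^0\tau=\nabla v^0e_\theta=0,\qquad\sigma[Q^0]e_\rho=-f/(2\pi r).\tag{3.7}$$

**Lemma 7.** On the part of $\Gamma$ with $s\in I_0$,
$$Q=Q^0+H(s,r)+O(m+|f|/d),\tag{3.8}$$
$$(\nabla v-G(s,r))e_\theta=O(m),\qquad M=\pi r^2\,\Xi(s,r)+O(r^2m),\tag{3.9}$$
$$\big|\tfrac d{ds}(Q|_\Gamma)\big|+|(M/r^2)'|\lesssim n/r.\tag{3.10}$$

*Proof.* Both $Q|_\Gamma$, at fixed $\theta$, and $M/(\pi r^2)$ have the form
$$\mathcal I=\int_I(k_0+r(t)^2k_1)(Y)f(t)\,dt.$$
In the first case $k_i(x)=T_i(x+re_\rho)$. In the second, $k_i(x)e$ is the mean of $\sigma[T_i(x+y)e]\tau$ over the disk $|y|<r$. In both cases, for $x\in\mathcal K_s$,
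$$|k_i|+(|x|+r)|\nabla_xk_i|+d\,|\partial_sk_i|\lesssim(|x|+r)^{-2-2i}.\tag{3.11}$$
This is immediate from (2.1), except for the disk when $|x|<2r$. In that case the stress is divergence free away from $y=-x$. We may therefore replace the disk by the hemisphere with the same rim that lies on the side opposite to $-x$. On this hemisphere $|x+y|\gtrsim|x|+r$. Parametrizing it in the moving frame gives (3.11).

Since $r(t)\lesssim|\alpha|+r$ and $|(r^2)'(t)|\lesssim r^2/d$, estimate (3.3) with $j=2$, $\lambda=r$ and $\gamma=1/d$ gives (3.10).

Next replace $r(t)^2$ by $r^2+\beta\alpha$ in $\mathcal I$. By (2.3) the error is at most $C\|f\|_\infty(1+\epsilon^2/r+\epsilon^4/r^3)\lesssim m$. Let $k^H$ be the kernel of $H(s,r)$ in the first case and of $\sigma[H(s,r)]\tau$ in the second. The kernel $r^{-1}[k_0-k^H+(r^2+\beta\alpha)k_1]$ satisfies the hypothesis of Lemma 6 with $j=3$ and $\lambda=r$. As $k^H$ is odd, (3.2) yields
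$$\mathcal I=\int_Ik^H(Y)f(t)\,dt+\int_{\mathbb R}(k_0+r^2k_1)(-\alpha\tau)f(s)\,d\alpha+\beta\int_{\mathbb R}\alpha k_1(-\alpha\tau)f(s)\,d\alpha+O(m).$$

In the disk case the $k_i$ are odd, so the second integral vanishes. By scaling, $A:=r^2\int\alpha k_1(-\alpha\tau)\,d\alpha$ has constant entries in the moving frame. This proves the formula for $M$.

In the other case the second integral is $Q^0$ and the third term is $O(|f|/d)$, which proves (3.8). The matrix part of the third term is the gradient of $v^1(x)=\beta\int\alpha K_1(x-\alpha\tau)f(s)\,d\alpha$. Since $\int\alpha^2(\alpha^2+\rho^2)^{-5/2}d\alpha=2/(3\rho^2)$,
$$v^1(y)=\frac\beta{8\pi\rho^2}\big(\tau f^T+(\tau\cdot f)\mathbb I\big)y\qquad(y\perp\tau).$$
Differentiating in $\theta$ and using (3.7) proves the first formula in (3.9). ∎

## 4. The corrector and the residual

For a $3\times3$ matrix $G$, let $G_\circ$ be the symmetric trace-free part of $\Pi G\Pi$, as an operator on the plane $\tau^\perp$. With $S=y\cdot G_\circ y/\rho^4$, put
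$$\mathcal C[G]=\frac{r^2}{\rho^2}(G-G_\circ)y+2r^2Sy+\frac{r^4}2\nabla_yS,\qquad\mathcal P[G]=4r^2S.$$
This is the classical exterior Stokes flow with linear data on a circle. Indeed, $S$ is harmonic in $y$, $\operatorname{div}_y(Sy)=0$ and $\Delta_y(Sy)=2\nabla_yS$. The first term of $\mathcal C$ is harmonic and divergence free. So, for constant $G$,
$$-\Delta_y\mathcal C+\nabla_y\mathcal P=0,\qquad\operatorname{div}_y\mathcal C=0,\qquad\mathcal C=Gy\ \text{ on }\rho=r.$$

The corrector is
$$(c,q_c)=-\big(\mathcal C[\tilde G(s,\rho)],\ \mathcal P[\tilde G(s,\rho)]\big)\ \text{ in }\mathcal O,\qquad(c,q_c)=0\ \text{ elsewhere}.\tag{4.1}$$

Let $\omega=(r/\rho)^2(b+\rho\Lambda/d)$. By (2.1), (3.6) and (3.1),
$$\nabla c=-(\nabla_y\mathcal C)[\tilde G]+O(\omega),\qquad\int_{\mathcal O}\frac\rho r\,\omega^2\lesssim\int_{I_0}\Big(r^2b^2+\frac{r^3\Lambda^2}d\Big)\lesssim\epsilon^2\|f\|_{H^1}^2.\tag{4.2}$$
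Here $\nabla_y\mathcal C$ is computed with the matrix frozen. In particular,
$$\operatorname{div}c=O(\omega),\qquad\|\nabla c\|+\|q_c\|\lesssim\epsilon L\|f\|_{H^1}.\tag{4.3}$$

For $s\in\bar I$, let $V(s)$ be the mean of $v|_\Gamma$ over $\theta$. Set $V(s)=V(\pm1)$ for $\pm s>1$.

**Proposition 8.** Consider either of the following cases:

1. $\delta=\epsilon\|f\|_{H^1}$, with $(c,q_c)$ given by (4.1);
2. $\delta=\|f\|_{L^2}$, with $(c,q_c)$ replaced by $0$.

Let $\mathcal R(w)=\int_\Omega\sigma(v+c,q+q_c):\nabla w-\langle f,W\rangle$. Then for $w\in\mathcal A$ and $\varpi\in L^2(\Omega)$,
$$|\mathcal R(w)|\lesssim\delta\|w\|_*,\qquad\Big|\int_\Omega\varpi\operatorname{div}c\Big|\lesssim\delta\|\varpi\|_\sharp.$$
Moreover there is a Lipschitz field $z$, supported in $\overline B\cup\{s\in I_0,\ \rho\le2r\}$, with $v+c-z=V$ on $\Gamma$ and $\|\nabla z\|\lesssim\delta$.

*Proof.* The divergence bound follows from (4.2) and (4.3).

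*Step 1: bounds on $I_0$.* In case 1 let $h=(d+r/d)/2$. In case 2 let $h=1$, and redefine $G=\Xi=0$ and $m=n=\mathcal M(f1_I)/r$. In both cases $h\le1$, $|h'|\lesssim h/d$, and
$$\int_{I_0}r^2\Big(\frac{m^2}h+hn^2\Big)ds\lesssim\delta^2.\tag{4.4}$$
In case 1 the integrand is $\lesssim\epsilon^2b^2+r^3\Lambda^2/d$, so (3.1) applies. In case 2 this is the maximal theorem.

Put $\xi=v|_\Gamma-V-G(s,r)\,re_\rho$ and $M_0=\chi\,(M-\pi r^2\Xi(s,r))$. We claim that
$$|\xi|+|\partial_\theta\xi|\lesssim rm,\quad|\partial_s\xi|\lesssim n,\quad|M_0|\lesssim r^2m,\quad|M_0'|\lesssim rn.\tag{4.5}$$
Since $\xi$ has mean zero in $\theta$, for the first two bounds it suffices to estimate $\partial_\theta\xi=r(\nabla v-G)e_\theta$ and its $s$-derivative. In case 1, (4.5) then follows from Lemma 7 and (3.6). In case 2, the kernel bounds give $|Q|+r|\nabla Q|\lesssim m$ on $\Gamma$, and (3.11) gives $|M|\lesssim r^2m$. Finally $|M'|=|F-f|\lesssim rm$.

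*Step 2: the ends.* Let $x,x'\in\overline\Omega$ lie within $O(\epsilon^2)$ of the same point $X(\pm1)$. By (2.2), $|x-X(t)|\gtrsim1\mp t+\epsilon^2$, and likewise for $x'$. Therefore, in both cases,
$$\epsilon^2|Q(x)|+|v(x)-v(x')|\lesssim\epsilon^2\int_I\frac{|f(t)|\,dt}{(1\mp t+\epsilon^2)^2}\lesssim\frac\delta\epsilon.\tag{4.6}$$
Also $\|f\|_{L^2(E\cap I)}\lesssim\delta$ and $M(\pm\eta)=0$. Hence
$$|F|\lesssim\delta/\epsilon,\qquad|M|\lesssim\epsilon\delta,\qquad|V'|\lesssim\delta/\epsilon^3\qquad\text{on }E.\tag{4.7}$$

*Step 3: the field $z$.* Let $\zeta_h=\zeta\big((\rho-r)/(hr)\big)$. Its first derivatives are $O((hr)^{-1})$, and $\partial_s\partial_\rho\zeta_h=O((hr)^{-2})$. Set
$$z=\chi\zeta_h\,\xi(s,\theta)+(1-\chi)\zeta_B\,(v-V).$$
Since $c=-\chi G(s,r)y$ on $\Gamma$, we have $v+c-z=V$ there.

The first term is supported in the layer $r\le\rho\le r+hr$, whose cross-sections have area $O(hr^2)$. Its gradient is $O(m/h+n)$. The second term has gradient $O(\delta/\epsilon^3)$ on a set of volume $O(\epsilon^6)$. So (4.4) gives $\|\nabla z\|\lesssim\delta$.

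*Step 4: the residual of $v$.* In (3.4) write
$$M=(1-\chi)M+\pi r^2\tilde\Xi(s,r)+M_0.$$
The first part contributes $O(\delta|w|_B)$, by Step 2 and Lemma 4.

The second part occurs only in case 1. It equals $\int Z_1dy$ with $Z_1=-\frac{r^2}{2\rho}\partial_\rho\tilde\Xi$. By (3.6), $|Z_1|+\rho|\partial_sZ_1|\lesssim\omega$. Lemma 5 and (4.2) bound its contribution by $C\delta\|\nabla w\|_\sharp$.

The third part equals $\int Z_2dy$ with $Z_2=-\frac{M_0}{2\pi\rho}\partial_\rho\zeta_h$. This field is supported in the layer, and (4.5) gives
$$|Z_2|+hr|\partial_sZ_2|\lesssim m/h+n.$$
On each cross-section of the layer, Poincaré's inequality gives $\|w-W\|_{L^2}\lesssim hr\|\partial_\rho w\|_{L^2}$. By (2.7) and (4.4), this contribution is also $O(\delta\|\nabla w\|_\sharp)$.

*Step 5: the residual of $c$ in case 1.* Let $\sigma_\circ$ be the stress of the planar flow $(\mathcal C,\mathcal P)$, evaluated at the matrix $\tilde G(s,\rho)$. By (4.2), $\sigma(c,q_c)=-\sigma_\circ+O(\omega)$. Also $(J-1)\sigma_\circ=O(\omega)$. By (2.6), it remains to estimate
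$$\iint\sigma_\circ:\nabla_yw\,dy\,ds+\iint(\sigma_\circ\tau)\cdot\partial_sw\,dy\,ds.$$
The first integral equals $-\iint\operatorname{div}_y\sigma_\circ\cdot(w-W)$. By the planar Stokes equations only derivatives of $\tilde G$ survive, so $\operatorname{div}_y\sigma_\circ=O(\omega/\rho)$.

For the second integral, note that
$$\sigma_\circ\tau=\frac{r^2}{\rho^2}(\Pi-2e_\rho e_\rho^T)\tilde G^T\tau-\mathcal P[\tilde G]\tau$$
has mean zero on every circle, and that $\partial_s(\sigma_\circ\tau)=O(\omega/\rho)$. By (2.7) the integral equals $-\iint\partial_s(\sigma_\circ\tau)\cdot(w-W)$. Both integrals are therefore $O(\delta\|\nabla w\|_\sharp)$ by (2.6). ∎

## 5. Energy and duality estimates

Subscripts now indicate the force. The field $u_f-v_f-c_f+z_f$ belongs to $\mathcal A$ and has trace $U_f-V_f$. Apply (2.4) to it, with pressure $p_f-q_f-q_c$. The two cases of Proposition 8, together with (4.3), give
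$$\|\nabla(u_f-v_f-c_f)\|+\|p_f-q_f-q_c\|\lesssim\epsilon\|f\|_{H^1},\tag{5.1}$$
$$\|\nabla(u_f-v_f)\|+\|p_f-q_f\|\lesssim\min\{\epsilon L\|f\|_{H^1},\ \|f\|_{L^2}\}.\tag{5.2}$$
From now on $c_f$ and $z_f$ refer to case 1.

**Lemma 9.** We have $\|u_g\|_*+\|p_g\|_\sharp\lesssim\|g\|_{L^2}$ and $|u_g|_B\lesssim\epsilon L\|g\|_{H^1}$.

*Proof.* By (5.2) it suffices to prove these bounds for $(v_g,q_g)$. In $\mathcal O$ we have $|Q_g|\lesssim\mathcal M(g1_I)(s)/\rho$, and $\int_r^\infty(r/\rho)\rho^{-2}\rho\,d\rho=1$. In $B$, which has volume $O(\epsilon^6)$, use (4.6) and
$$|v_g|\lesssim\int_I\frac{|g|}d\lesssim\min\{\epsilon^{-1}\|g\|_{L^2},\ L\|g\|_\infty\}.\qquad∎$$

**Proposition 10.** We have
$$\|U_f-V_f\|_{L^2(I)}\lesssim\epsilon\|f\|_{H^1},\qquad|\langle U_f-V_f,g\rangle|\lesssim\epsilon^2L^2\|f\|_{H^1}\|g\|_{H^1}.$$

*Proof.* Test the equation for $u_g$ with $u_f-v_f-c_f+z_f$. The viscous form is symmetric, and $u_f,v_f,u_g$ are divergence free. Hence
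$$\langle U_f-V_f,g\rangle=-\mathcal R_f(u_g)+\int_\Omega p_g\operatorname{div}c_f+\int_\Omega\sigma(u_g,p_g):\nabla z_f.$$
By Proposition 8 and Lemma 9, each term is $O(\epsilon\|f\|_{H^1}\|g\|_{L^2})$. This proves the first bound.

For the second, write $e_f=u_f-v_f$, $\sigma^e_f=\sigma(e_f,p_f-q_f)$ and $\hat z_f=z_f-c_f$. The same test gives
$$\langle U_f-V_f,g\rangle=\int_\Omega\big(\sigma_g^e+\sigma(v_g,q_g)\big):\nabla(e_f+\hat z_f).$$
By symmetry, $\int\sigma(v_g,q_g):\nabla e_f=\int\sigma^e_f:\nabla v_g$. The field $v_g-\hat z_g$ lies in $\mathcal A$ and has trace $V_g$. So (3.4) gives
$$\int_\Omega\sigma^e_f:\nabla(v_g-\hat z_g)=-\int_{-\eta}^\eta M_f'\cdot V_g=\int_IM_f\cdot V_g'.$$
Together with Green's formula, this yields the identity
$$\begin{aligned}\langle U_f-V_f,g\rangle={}&\int_\Omega\sigma_g^e:\nabla(e_f+\hat z_f)+\int_\Omega\sigma_f^e:\nabla\hat z_g\\&+\int_IM_f\cdot V_g'\,ds+\int_\Gamma\sigma(v_g,q_g)\nu\cdot(v_f-V_f)\,dS.\end{aligned}\tag{5.3}$$
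The first two terms satisfy the required bound by (5.2), (4.3) and Proposition 8. In the last two, the range $s\notin I_0$ contributes $O(\epsilon^2\|f\|_{H^1}\|g\|_{H^1})$, by (4.6) and (4.7).

On $I_0$ put $m_1=m+|f|/d\lesssim\Lambda$. The derivative $V'$ is the $\theta$-mean of $\nabla v\,(J\tau+r'e_\rho)$. So (3.7) and Lemma 7 give, for any force $f$,
$$\begin{gathered}M=\pi r^2\sigma[H(s,r)]\tau+O(r^2m_1),\qquad V'=H_\nabla(s,r)\tau+O(m_1),\\ r\,\sigma(v,q)(r'\tau-Je_\rho)=\frac f{2\pi}-r\,\sigma[H(s,r)]e_\rho+O(rm_1).\end{gathered}\tag{5.4}$$
On $\Gamma$, the difference $v_f-V_f$ is $O(r\Lambda_f)$ and has mean zero in $\theta$. The leading traction $g/2\pi$ therefore drops out of (5.3). What remains of the last two terms is $O(\int r^2\Lambda_f\Lambda_g\,ds)$, and (3.1) completes the proof. ∎

## 6. The centerline formula and the proof of Theorem 1

**Proposition 11.** We have
$$\|V-u_C\|_{L^2(I)}\lesssim\epsilon\|f\|_{H^1},\qquad|\langle V-u_C,g\rangle|\lesssim\epsilon^2L\|f\|_{H^1}\|g\|_{H^1}.$$

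*Proof.* Let $\mu(s,t)=(X(t)-X(s))/(t-s)$ and
$$\Phi_\alpha(\mu,s_1,s_2)=\frac1{2\pi}\int_0^{2\pi}(K_0+r(s_2)^2K_1)\big(r(s_1)e_\rho(s_1,\theta)-\alpha\mu\big)\,d\theta-K_0(\alpha\mu).$$
This kernel is even in $\alpha$. By the definitions of $V$ and $u_C$,
$$V-u_C=D(s)f(s)+\int_I\big[\Phi_\alpha(\mu(s,t),s,t)f(t)-\Phi_\alpha(\tau,s,s)f(s)\big]dt,\tag{6.1}$$
where
$$8\pi D=(\mathbb I+\tau\tau^T)\Big(\int_I\frac{dt}{\sqrt{\alpha^2+r^2}}-L_\epsilon\Big)+\int_ID_1(\alpha)\,dt-(\mathbb I-3\tau\tau^T),$$
$$D_1(\alpha)=\frac{r^2(\Pi-\frac12\tau\tau^T)}{(\alpha^2+r^2)^{3/2}}-\frac{3r^2(\alpha^2\tau\tau^T+\frac12r^2\Pi)}{2(\alpha^2+r^2)^{5/2}}.$$

*The local term.* We have $\int_{\mathbb R}D_1=\mathbb I-3\tau\tau^T$, and the range $t\notin I$ contributes $O(r^2/d^2)$. Both $L_\epsilon$ and
$$\int_I\frac{dt}{\sqrt{\alpha^2+r^2}}=\operatorname{arsinh}\frac{1-s}r+\operatorname{arsinh}\frac{1+s}r$$
equal $\log(4(1-s^2)/r^2)+O(r^2/d^2)$ on $I_0$. Both equal $\log(1/r)+O(1)$ on $I\setminus I_0$. Thus $|D|\lesssim\epsilon^2/d$. This function has $L^2(I)$ norm $O(\epsilon)$ and $L^1(I)$ norm $O(\epsilon^2L)$, as required.

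*Kernel bounds.* Fix $\alpha_0\in(0,1)$ with $\kappa_{\max}\alpha_0\le\frac14$. The linear Taylor term of $K_0$ in $re_\rho$ has mean zero in $\theta$. So the range $|\alpha|\ge\alpha_0$ contributes $O(\epsilon^2\|f\|_\infty)$ to (6.1), and we discard it.

Let $|\alpha|\le\alpha_0$ and $|\mu-\tau(s)|\le\frac14$, and let $s_1,s_2$ lie between $s$ and $t$. Put $R=|\alpha|+r(s)\approx|\alpha|+r(s_i)$. For $j\le2$,
$$|\partial_\mu^j\Phi|\lesssim\frac{r(s)^2+\epsilon^2|\alpha|}{|\alpha|R^2},\qquad|\partial_\mu^j\partial_{s_i}\Phi|\lesssim\frac{\epsilon^2}{R^3},\qquad|\partial_{s_1}\partial_{s_2}\Phi|\lesssim\frac{\epsilon^4}{r(s_1)R^4}.\tag{6.2}$$
Here we use $|\partial_{s_1}(re_\rho)|\lesssim\epsilon^2/r(s_1)$ and $|(r^2)'|\lesssim\epsilon^2$. If $|\alpha|\le r(s_1)$, the bounds follow from homogeneity. Otherwise, expand the $K_0$ term about $-\alpha\mu$ and use that $re_\rho$ and $\partial_{s_1}(re_\rho)$ have mean zero in $\theta$.

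*The $L^2$ bound.* In the first term of the integrand in (6.1), replace $\mu(s,t)$ by $\tau$ and $f(t)$ by $f(s)$. The cost is at most
$$Cb\int(r^2+\epsilon^2|\alpha|)R^{-2}d\alpha\lesssim\epsilon b.$$
The integrand becomes $(r(t)^2-r^2)\bar K(\alpha)f(s)$, where $\bar K$ is even and $O(R^{-3})$. Insert (2.3). The odd term $\beta\alpha$ cancels on $|\alpha|<1-|s|$, leaving $O(\epsilon^2\|f\|_\infty/d)$. The remainder contributes at most $C(r+\epsilon^2L+\epsilon^4/r^2)\|f\|_\infty$. Altogether $|V-u_C|\lesssim\epsilon b+\epsilon^2\|f\|_\infty/d$, which proves the first bound.

*The weak bound.* Normalize $\|f\|_{H^1}=\|g\|_{H^1}=1$. Pair the integral in (6.1) with $g$, and combine the contributions of $(s,t)$ and $(t,s)$ for $t=s+\alpha>s$. Since $\Phi_\alpha$ is even in $\alpha$, the integrand becomes $\Upsilon(s,\mu(s,t))-\Theta(s,s)-\Theta(t,t)$, where
$$\begin{aligned}\Upsilon(s,\mu)&=g(s)\cdot\Phi_\alpha(\mu,s,t)f(t)+g(t)\cdot\Phi_\alpha(\mu,t,s)f(s),\\ \Theta(s_1,s_2)&=g(s_1)\cdot\Phi_\alpha\big(\tfrac12(\tau(s_1)+\tau(s_2)),s_1,s_2\big)f(s_2).\end{aligned}$$
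Let $\bar\mu=\frac12(\tau(s)+\tau(t))$. Then $\Upsilon(s,\bar\mu)=\Theta(s,t)+\Theta(t,s)$, and (6.2) gives
$$|\Upsilon(s,\bar\mu)-\Theta(s,s)-\Theta(t,t)|=\Big|\iint_{[s,t]^2}\partial_1\partial_2\Theta\Big|\lesssim\frac{\epsilon^2\alpha}{R^2}b_f(s)b_g(s)+\frac{\epsilon^4\alpha^2}{r(s)R^4}.$$
We used $\int_s^tds_1/r(s_1)\lesssim\alpha/r(s)$, which holds because $d$ is concave and positive. The right side integrates in $(s,\alpha)$ to $O(\epsilon^2L)$.

It remains to replace $\mu(s,t)$ by $\bar\mu$. Put $N_\alpha=\epsilon^2/(\alpha(\alpha+\epsilon^2)^2)$. By Taylor's formula and (6.2),
$$\Upsilon(s,\mu)-\Upsilon(s,\bar\mu)=\partial_\mu\Upsilon(s,\bar\mu)\cdot(\mu-\bar\mu)+O(\alpha^2N_\alpha).$$
At fixed $\alpha$, the function $s\mapsto\partial_\mu\Upsilon(s,\bar\mu)$ has $W^{1,1}(-1,1-\alpha)$ norm $O(N_\alpha)$. Moreover
$$\mu-\bar\mu=\partial_s\Big[\frac1\alpha\int_s^{s+\alpha}X-\frac{X(s)+X(s+\alpha)}2\Big],$$
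and the bracket is $O(\alpha^2)$. Integration by parts in $s$ bounds the total error by $C\int_0^{\alpha_0}\alpha^2N_\alpha\,d\alpha\lesssim\epsilon^2L$. ∎

**Proof of Theorem 1.** Estimates (5.1) and (5.2) and Propositions 10 and 11 prove the theorem with $(u_f,p_f)$ in place of $(u,p)$. It remains to restore the stretch.

The right side of (1.1) equals $\int_{-\eta}^\eta f^\varphi\cdot W$, where $f^\varphi=(f\circ\varphi^{-1})(\varphi^{-1})'$. On $I$ we have $|f^\varphi-f|\lesssim\epsilon^2b$. Outside $I$ we have $|f^\varphi|\lesssim\|f\|_{L^\infty(E\cap I)}$. By Lemma 4, the functional $\mathcal T(w)=\int f^\varphi\cdot W-\langle f,W\rangle$ satisfies
$$|\mathcal T(w)|\lesssim\epsilon^2\|f\|_{H^1}\|W\|_{L^2(I)}+\epsilon\|f\|_{L^\infty(E\cap I)}|w|_B.\tag{6.3}$$
So (2.4) gives $\|\nabla(u-u_f)\|+\|p-p_f\|\lesssim\epsilon\|f\|_{H^1}$, which proves (a).

By symmetry, $\langle U-U_f,g\rangle=\mathcal T(u_g)$. By (6.3), (2.5) and Lemma 9, this is both $O(\epsilon\|f\|_{H^1}\|g\|_{L^2})$ and $O(\epsilon^2L\|f\|_{H^1}\|g\|_{H^1})$. This proves (b) and (c). ∎

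## 7. Proof of Theorem 2

We bound high derivatives by the classical method of tangential translations, and then interpolate with Theorem 1(c). Constants may now depend on the data in Theorem 2.

Take $\vartheta\in C_c^\infty(I_1)$ equal to $1$ near $\overline{I_2}$. The vector field
$$\vartheta(s)\,\zeta(2\rho/\rho_0)\Big[\partial_s+\frac{a'}a\,\rho\,\partial_\rho\Big]$$
is smooth on $\mathbb R^3$, with bounds independent of $\epsilon$, and is tangent to $\Gamma$. Its flow $\mathcal F_\lambda$ preserves $\Omega$. It maps the boundary circle at $s$ to the one at $s_\lambda(s)$, where $s_\lambda$ is the flow of $\vartheta$. Composition with $\mathcal F_\lambda$ therefore preserves $\mathcal A$.

Changing variables in (1.1) gives
$$\mathcal B_\lambda\big((u,p)\circ\mathcal F_\lambda\big)=\Big(w\mapsto\int(f^\varphi\circ s_\lambda)\,s_\lambda'\cdot W\,ds,\ \ 0\Big).$$
Here $\mathcal B_\lambda$ is obtained from $\mathcal B$ by replacing each gradient $\nabla w$ by $\nabla w\,(\nabla\mathcal F_\lambda)^{-1}$, and $dx$ by $\det\nabla\mathcal F_\lambda\,dx$.

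The operator $\mathcal B_\lambda$ is smooth in $\lambda$ in operator norm, with derivatives bounded independently of $\epsilon$, and $\mathcal B_0=\mathcal B$. By Lemma 4, the right side is smooth in $\lambda$, and it and each of its derivatives are $O(L^{1/2})$ in $\mathcal A^*\times L^2$. Hence the solution is smooth in $\lambda$ near $0$. By (2.4) and induction, each of its $\lambda$-derivatives at $0$ is $O(L^{1/2})$ in $\mathcal A\times L^2$. Taking traces with Lemma 4,
$$\|(\vartheta\partial_s)^iU\|_{L^2(I)}\le C_iL\qquad(i\ge0).$$

On $I_1\times I_1$, the function $|\alpha|K_0(X(s)-X(t))=K_0(\mu(s,t))$ is smooth. So the integrand defining $u_C$ is $\operatorname{sgn}\alpha$ times a smooth function there. The range $t\notin I_1$ contributes a smooth function of $s\in I_1$. Hence each derivative of $u_C$ is $O(L)$ on compact subsets of $I_1$.

Let $\mathcal E=\vartheta_1(U-u_C)$, where $\vartheta_1$ is a smooth cutoff equal to $1$ on $I_2$ and supported in the interior of $\{\vartheta=1\}$. Then $\|\mathcal E\|_{H^i(\mathbb R)}\le C_iL$ for all $i$. Theorem 1(c) gives $\|\mathcal E\|_{H^{-1}(\mathbb R)}\le C\epsilon^2L^2$. For $i>j+1$, interpolation yields
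$$\|\mathcal E\|_{C^j}\le C\|\mathcal E\|_{H^{j+1}}\le C_i\,(\epsilon^2L^2)^{1-\frac{j+2}{i+1}}L^{\frac{j+2}{i+1}}.$$
Taking $i$ large proves the theorem. ∎

## 8. Proof of Theorem 3

**(i)** We use the loss of positivity of the centerline operator at high frequency, observed by Götz [9]. Fix a nonzero $\psi\in C_c^\infty(-\frac12,\frac12)$ and a unit vector $e$. Let $f=\psi(s)\cos(\lambda s)\,e$ with $\lambda=\kappa/\epsilon$ and $\kappa\ge1$.

For $|s|\le\frac12$ we have $L_\epsilon=2L+O(1)$ and $8\pi K_0(Y)=(\mathbb I+\tau\tau^T)/|\alpha|+O(1)$. Also, uniformly in $\lambda$,
$$\int_I\frac{f(t)-f(s)}{|\alpha|}\,dt=f(s)\int_{|\alpha|<1/2}\frac{\cos\lambda\alpha-1}{|\alpha|}\,d\alpha+O(1)=-2f(s)\log\lambda+O(1).$$
Hence $8\pi u_C=-2\log\kappa\,(\mathbb I+\tau\tau^T)f+O(1)$ on the support of $f$. Since $\|f\|_{L^2}\approx1$, we can fix $\kappa$ so that $\langle u_C,f\rangle\le-1$ for all small $\epsilon$.

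On the other hand, $\langle U_f,f\rangle=\frac12\|\nabla u_f+\nabla u_f^T\|^2\ge0$. By (6.3) and (2.5), $\langle U-U_f,f\rangle=O(\epsilon L)$. Thus $\langle U-u_C,f\rangle\ge\frac12$, and so $\|U-u_C\|_{L^2}\gtrsim1$. Since $\|f\|_{C^1}+\|f\|_{C_a}\lesssim1/\epsilon$, this proves (i).

**(ii)** Constants may now depend on $\psi$. By §6, it suffices to prove the formulas with $u_f$ in place of $u$ and $U_f-V_f$ in place of $U-u_C$.

Let $G_*=\tau\tau^T-\frac12\Pi$. Direct computation gives
$$T_0(-\alpha\tau)\tau=\frac{\operatorname{sgn}\alpha}{4\pi\alpha^2}(G_*,-1),\qquad\sigma[(G_*,-1)]=3\tau\tau^T.$$
Expand $\psi(s+\alpha)$ to first order and put $\lambda(s)=L\psi'(s)/2\pi$. Since $r\approx\epsilon$ on the support of $\psi$,
$$H(s,\rho)=\frac{\psi'\log(1/\rho)}{2\pi}(G_*,-1)+O(1)=\lambda\,(G_*,-1)+O\big(1+\log(\rho/r)\big).$$
Also $G=H_\nabla+O(1)$, $\mathcal C[G_*]=-r^2y/(2\rho^2)$ and $\mathcal P[G_*]=0$. By (4.2), up to errors of $L^2$ norm $O(\epsilon)$,
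$$\nabla c=\frac{\lambda r^2}{2\rho^2}(\Pi-2e_\rho e_\rho^T),\qquad q_c=0.$$
The displayed matrix field is symmetric, and its squared $L^2$ norm is $\frac\pi2\int\lambda^2r^2ds$. Together with (5.1), this proves the first formula.

For the second, use (5.3) with $g=f$. Here $\|rm_1\|_{L^2(I_0)}\lesssim\epsilon$, by (4.4) and the compact support of $f$. Up to errors $O(\epsilon^2L)$, the four terms are as follows.

1. The first is $0$, because $\|\nabla(e_f+\hat z_f)\|\lesssim\epsilon$.
2. The second is $-\int_\Omega\sigma(c,q_c):\nabla c=-\pi\int\lambda^2r^2ds$, by (5.1).
3. The third is $3\pi\int\lambda^2r^2ds$, by (5.4).
4. The fourth is $0$, by (5.4), because $\sigma[H(s,r)]e_\rho=O(1)$.

Their sum is
$$2\pi\int_I\lambda^2r^2\,ds=\frac{\epsilon^2L^2}{2\pi}\|a\psi'\|_{L^2}^2.\qquad∎$$
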